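\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The density in the product formula]{The density in the product formula\\ for arbitrary root systems and multiplicities}
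\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graczyk and Sawyer determined when the product formula for spherical functions has a density on the symmetric spaces of type $C_p$ and $D_p$. We show that their criteria hold for the Heckman--Opdam hypergeometric functions at every positive real multiplicity. More generally, for any root system, any positive multiplicity and any number of factors, singular or not, the product formula has an integrable density with respect to Lebesgue measure on the Horn polytope, whatever the dimension of that polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a root system in a Euclidean space $\fa$, with Weyl group $W$, and let $k\colon\Phi\to(0,\infty)$ be $W$-invariant. Heckman and Opdam attached to these data the hypergeometric functions $F_\la$, $\la\in\fa_{\mathbf C}$. They are the spherical functions of a noncompact symmetric space when $\Phi$ is twice its restricted root system and $k$ is half its multiplicity function. We call such $k$ \emph{geometric}.

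For $X,Y\in\fa$ there is a unique $W$-invariant distribution $\mu_{X,Y}$ with compact support for which the product formula
\[
F_\la(X)\,F_\la(Y)=\langle\mu_{X,Y},F_\la\rangle
\]
holds. For geometric $k$ it is the radial part of the convolution $\delta_{e^X}^\natural\star\delta_{e^Y}^\natural$ of two orbital measures. The problem is to decide when $\mu_{X,Y}$ has a density.

Graczyk and Sawyer solved this problem for the symmetric spaces of type $A_n$ in \cite{GSA}, of type $B_p$ and $BC_p$ in \cite{GSB}, and of type $C_p$ and $D_p$ in \cite{GS}. The main theorem of \cite{GS} says that for $\Phi=D_p$ and $k=1/2$ the density exists exactly when $(X,Y)$ is \emph{eligible}, a combinatorial condition recalled in Section \ref{app}. Gupta and Hare \cite{GH} treated any number of factors on the classical spaces, and Hare and He \cite{HH} gave sufficient conditions on the exceptional ones. All these proofs use the group.

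For non-geometric $k$, explicit product formulas are known in rank one \cite{FK} and for certain families of type $BC$ which interpolate between Grassmannians \cite{R,V}; see \cite{A,RV} for surveys. The recent results \cite{MS,L,JJLW} on positivity and absolute continuity concern different measures, those which represent a single eigenfunction as a Laplace transform. We know of no earlier criterion for the existence of the density of $\mu_{X,Y}$ at general $k$.

Let $K$ be a compact connected Lie group with Cartan subalgebra $\fa$ and Weyl group $W$. The \emph{Horn polytope} of $y=(y_1,\dots,y_n)\in\fa^n$ is
\[
P(y)=\overline{\fa^+}\cap\bigl(\Ad(K)y_1+\dots+\Ad(K)y_n\bigr).
\]
Write $d_Pz$ for Lebesgue measure on its affine hull (the unit mass if $P(y)$ is a point), and $\mu_y$ for the $n$-factor version of $\mu_{X,Y}$.

\begin{thmA}
Let $\Phi$ be any root system, reduced or not, let $k>0$ and let $y\in\fa^n$. There are $q>1$ and $D\in L^q(P(y),d_Pz)$ such that
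\[
F_\la(y_1)\cdots F_\la(y_n)=\int_{P(y)}F_\la(z)\,D(z)\,d_Pz\qquad(\la\in\fa_{\mathbf C}).
\]
In particular, $\mu_y$ is an absolutely continuous measure on $\fa$ if and only if $P(y)$ has nonempty interior, a condition independent of $k$. For $\Phi=D_p$ and every $k>0$, the density of $\mu_{X,Y}$ on $\fa$ exists if and only if $(X,Y)$ is eligible in the sense of \cite{GS}.
\end{thmA}

The last sentence follows by combining the preceding one with \cite{GS}, which we use and do not reprove. We make no claim about the sign of $D$.

The proof is an induction on the rank. For large $\la$ near a given direction, we write $F_\la(x)$ as a superposition of hypergeometric functions of a parabolic subsystem, evaluated at points close to $Wx$. Several ingredients come from elsewhere. The difference equations in $\la$ are Cherednik's \cite{C,OL}. Gaussian cutoffs are a standard device of analytic microlocal analysis. Supports of Dunkl translations were studied in \cite{AAS}, and were combined with Plancherel's theorem to get $L^1$ bounds in \cite{DH}. Counting roots outside a parabolic subsystem goes back, in this subject, to Wright \cite{W}.

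Section \ref{prel} collects the results we quote, and Section \ref{tools} contains the reduction to a parabolic subsystem. Section \ref{nec} shows that $\mu_y$ is supported in $WP(y)$, which gives the necessity of the condition. Section \ref{suf} constructs the density. Explicit criteria are derived in Section \ref{app}.

\section{Preliminaries and definitions}\label{prel}

We identify $\fa$ with its dual and put $p=\dim\fa$. Root systems are crystallographic. For the sake of the induction they need not span $\fa$. Let $\Phi_0$ be the set of indivisible roots, $\alpha^\vee=2\alpha/|\alpha|^2$, and $k_{2\alpha}=0$ if $2\alpha\notin\Phi$. Put
\[
\rho=\tfrac12\sum_{\alpha>0}k_\alpha\alpha,\qquad \omega(x)=\prod_{\alpha>0}\bigl|2\sinh(\alpha(x)/2)\bigr|^{2k_\alpha}.
\]
The Cherednik operators
\[
T_\xi=\partial_\xi+\sum_{\alpha>0}k_\alpha\frac{\alpha(\xi)}{1-e^{-\alpha}}(1-s_\alpha)-\rho(\xi)
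\]
commute. There is a unique analytic function $G_\la$ with $T_\xi G_\la=\langle\la,\xi\rangle G_\la$ and $G_\la(0)=1$, and $F_\la(x)=|W|^{-1}\sum_wG_\la(wx)$.

An \emph{affine root} is a function $b(\la)=\langle\la,\alpha^\vee\rangle+m$ with $\alpha\in\Phi_0$ and $m\in\mathbf Z$. Let $\kappa_b=k_\alpha+2k_{2\alpha}$ for even $m$ and $\kappa_b=k_\alpha$ for odd $m$. With $\Gamma_b=\Gamma(\frac{b+\kappa_b}2)/\Gamma(\frac b2)$, the Plancherel density is
\[
\sigma=\mathrm{const}\cdot\prod_{\alpha\in\Phi_0}\Gamma_{\alpha^\vee}\Gamma_{\alpha^\vee+1}.
\]
Let $PW_\delta$ be the space of entire functions which are $O((1+|\la|)^{-L}e^{\delta|\re\la|})$ for all $L$. We use the following results of Opdam \cite[Proposition 6.1, Theorems 8.6 and 9.13]{O}; see also \cite{A,S}.

\begin{itemize}
\item[(H1)] $G_\la(x)$ is holomorphic for $\la\in\fa_{\mathbf C}$ and $x$ in a tube around $\fa$, where
\[
|G_\la(x)|\le Ce^{|\re\la||\re x|+|\im\la||\im x|}.
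\]
Hence $|\partial_x^\beta F_\la(x)|\le C_\beta(1+|\la|)^{|\beta|}$ for $\la\in i\fa$, $x\in\fa$. Also $F_{w\la}=F_\la$, $F_{-\la}(x)=F_\la(-x)$, $\overline{F_\la}=F_{\bar\la}$ on $\fa$, and $q(T)F_\la=q(\la)F_\la$ for invariant polynomials $q$.
\item[(H2)] The transform $\hat f(\la)=\int fF_\la\,\omega\,dx$ is a bijection from $C_c^\infty(\fa)^W$ onto $\bigcup_\delta PW_\delta^W$, with inverse $f(x)=\int_{i\fa}\hat f(\la)F_\la(-x)\sigma\,d\la$. If $\hat f\in PW_\delta$, then $f$ is supported in $\{|x|\le C\delta\}$. The transform extends to a unitary map $L^2(\omega)^W\to L^2(\sigma)^W$.
\end{itemize}

If $\Phi$ does not span, write $\fa=\fa'\oplus\fa''$ with $\fa''=\Phi^\perp$. Then $G_\la(x)=G_{\la'}(x')e^{\langle\la'',x''\rangle}$, and (H1), (H2) follow from the spanning case and Euclidean Fourier analysis.

For a function $a$ on $i\fa$ set
\[
I[a](x_0,\dots,x_n)=\int_{i\fa}a(\la)\prod_{j=0}^nF_\la(x_j)\,\sigma\,d\la .
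\]
The distribution $\mu_y$ is defined on invariant test functions by
\[
\langle\mu_y,g\rangle=\int_{i\fa}\hat g(-\la)\prod_{j=1}^nF_\la(y_j)\,\sigma\,d\la .
\]
If $a\in PW_1^W$ and $a(0)=1$, then $\mu_y$ is the limit of $I[a(\cdot/R)](-z,y)\,\omega(z)\,dz$ as $R\to\infty$. By (H2), $\mu_y$ therefore has compact support and $\langle\mu_y,F_\la\rangle=\prod_jF_\la(y_j)$. The inversion formula shows that this property determines it.

\subsection*{The affine Weyl group}
The reflections $s_b\la=\la-b(\la)\alpha$ generate $W^a=W\ltimes\mathbf Z\Phi$. This group also acts on functions of $x$: the group $W$ acts as usual, and the translation by $\eta$ acts as multiplication by $e^{\langle\eta,x\rangle}$. An affine root is \emph{positive} if it is positive on the alcove
\[
\cC=\{\la\in\fa:0<\langle\la,\alpha^\vee\rangle<1\text{ for all }\alpha\in\Phi_0^+\},
\]
and \emph{simple} if moreover it vanishes on a wall of $\cC$. On functions of $\la$ define
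\[
S_bh=h\circ s_b+\frac{\kappa_b}{b}\,(h\circ s_b-h),
\]
and put $\nu=\sigma\prod_{\alpha\in\Phi_0^+}(1-\kappa_{\alpha^\vee}/\alpha^\vee)$.

\begin{lemma}\label{affine}
Let $b$ be a simple affine root.
\begin{enumerate}
\item $(b(\la)+\kappa_b)G_{s_b\la}=(b(\la)s_b+\kappa_b)G_\la$. Equivalently, $s_bG=S_bG$, where $s_b$ acts in $x$ and $S_b$ in $\la$.
\item The $W$-average of $\nu$ is $\sigma$. The functions $\nu$ and $\nu/b$ are holomorphic and of polynomial growth on $\overline\cC+i\fa$, and $(b+\kappa_b)\nu/b$ is $s_b$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
For affine functions $q$, Cherednik's relation \cite[Section 3]{OL} reads
\[
s_b\,q(T)-(q\circ s_b)(T)\,s_b=-\kappa_b\,(q-q\circ s_b)/b .
\]
It is stated there for reduced systems. For $BC_p$ both sides are affine in $k$, the case $k_{2e_j}=0$ is that of $B_p$, and the coefficient of $k_{2e_j}$ in $T_{e_j}$ is the same one-variable operator for each $j$. So it is enough to consider $\Phi=\{\pm1,\pm2\}$. There, with $sf(x)=f(-x)$ and $s_0=e^xs$, direct computation gives $sT+Ts=-(k_1+2k_2)$ and $s_0T-(1-T)s_0=k_1$, as required.

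By this relation, $(b(\la)s_b+\kappa_b)G_\la$ is an eigenfunction with eigenvalue $s_b\la$. Evaluation at $0$ gives (1).

The $W$-average of $\nu/\sigma$, multiplied by $\prod_{\alpha\in\Phi_0^+}\alpha^\vee$, is a skew polynomial with leading term $\prod\alpha^\vee$. Hence that average is $1$. Next,
\[
\nu=\mathrm{const}\cdot\prod_{\alpha\in\Phi_0^+}\Gamma_{\alpha^\vee}\Gamma_{\alpha^\vee+1}\Gamma_{1-\alpha^\vee}\Gamma_{2-\alpha^\vee},
\]
which gives the holomorphy and the growth. By Gauss's product formula, $\nu$ is a limit of constant multiples of $\prod b'/(b'+\kappa_{b'})$, taken over the positive affine roots $b'$ with constant term at most $L$, as $L\to\infty$. The reflection $s_b$ permutes the positive affine roots other than $b$, preserves $\kappa$, and changes constant terms by a bounded amount. The factors with constant term near $L$ tend to $1$, so the invariance follows.
\end{proof}

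\subsection*{The Horn polytope}
Let $K$ have root system $\Phi_0$, and put
\[
d(x_0,\dots,x_n)=\min_{g_j\in K}\Bigl|\sum_j\Ad(g_j)x_j\Bigr| .
\]
This function is $W$-invariant and $1$-Lipschitz in each variable, and $d(-z,y)=\dist(z,WP(y))$. We quote from Kapovich, Leeb and Millson \cite[Theorems 1.1--1.3]{KLM}:
\begin{itemize}
\item[(H3)] The zero set of $d$ in $(\overline{\fa^+})^{n+1}$ is a convex polyhedral cone. It is the same for all compact groups with the given pair $(\fa,W)$.
\end{itemize}
In particular $P(y)$ is a convex polytope.

\begin{definition}
Let $\fn(y)$ be the space of vectors orthogonal to all differences of points of $P(y)$, and let $\cN(y)=W\fn(y)$. We call $y$ \emph{eligible} if $P(y)$ has nonempty interior in $\fa$.
\end{definition}

We shall see in Section \ref{app} that this agrees with the terminology of \cite{GS}.

A \emph{parabolic subsystem} is a set $\Psi=\Phi\cap\xi^\perp$ with $\xi\in\fa$. We regard it as a root system in $\fa$, with the multiplicities and positive roots induced from $\Phi$, and we mark its objects with the letter $\Psi$. For $K_\Psi$ we take the centralizer of $\xi$ in $K$. Thus $d_\Psi\ge d$ and $P_\Psi(y)\subset WP(y)$.

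\section{Basic tools and reductions}\label{tools}

From now on $R\ge1$ is a large parameter, and the points $x,x_j,z,z_j$ stay in bounded sets. The positive constants $c,C,M$ may change from line to line. They do not depend on $R$ or on these points. In a bound $\lesssim R^{C\eps}$, the implicit constant may depend on $\eps$, but $C$ does not.

On $i\fa$ we use the Euclidean convolution and Fourier transform. Let $g_\tau$ be the Gaussian of mass one proportional to $e^{-|\la|^2/\tau}$. If $|\varphi|\le1$ and $\varphi$ vanishes outside $E\subset i\fa$, then $\varphi*g_\tau$ is entire and
\begin{equation}\label{gauss}
|\varphi*g_\tau(\la)|\le C\exp\frac{|\re\la|^2-\frac12\dist(i\im\la,E)^2}{\tau}.
\end{equation}
Fix a smooth radial function $\zeta$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. For a Schwartz function $a$ on $i\fa$, let $a^\delta\in PW_\delta$ be obtained by multiplying the Fourier transform of $a$ by $\zeta(\cdot/\delta)$.

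\begin{lemma}\label{local}
Let $V(x)=R^{-p}\prod_{\alpha>0}(R^{-1}+|\alpha(x)|)^{2k_\alpha}$. For every $\eps>0$,
\[
A:=\int_{|\la|\le CR}|F_\la(x)|^2\sigma\,d\la\lesssim R^{\eps}/V(x).
\]
\end{lemma}

\begin{proof}
Put $u(z)=\int_{|\la|\le CR}F_\la(x)F_\la(-z)\sigma\,d\la$. Then $u(x)=A=\|u\|_{L^2(\omega)}^2$ and $|\partial^\beta u|\lesssim R^{M+|\beta|}$. On the ball $B$ with centre $x$ and radius $t=R^{-1-\eps}$, the function $u$ therefore differs by $O(1)$ from its Taylor polynomial $q$ of some degree depending only on $\eps$. For polynomials of that degree,
\[
|q(x)|^2\,t^p\prod_{\alpha>0}(t+|\alpha(x)|)^{2k_\alpha}\lesssim\int_B|q|^2\omega .
\]
Indeed, after rescaling $B$ to the unit ball, the weights $\prod(|\alpha|/(t+|\alpha(x)|))^{2k_\alpha}$ lie in a compact family of continuous, almost everywhere positive functions. We get $A^2\lesssim R^{C\eps}A/V(x)+1$, and $\eps$ is arbitrary.
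\end{proof}

For the rest of this section $\Phi$ spans $\fa$, $\xi\ne0$ and $\Psi=\Phi\cap\xi^\perp$. Choose $r=r_\xi>0$ such that no root outside $\Psi$ vanishes on the closed ball with centre $\xi$ and radius $4r$. Put
\[
\Omega(t)=\{\la\in\fa_{\mathbf C}:|\la-iR\xi|<t\},\qquad\cB(t)=\Omega(t)\cap i\fa,
\]
\[
\ell=\sum_{\alpha\in\Phi^+\setminus\Psi}k_\alpha,\qquad\Theta(z)=\prod_{\alpha\in\Phi^+\setminus\Psi}(1+R|\alpha(z)|)^{k_\alpha}.
\]
By Stirling's formula, $\sigma/\sigma_\Psi$ is holomorphic on $\Omega(4rR)$, with modulus comparable to $R^{2\ell}$. The next proposition is our main tool.

\begin{prop}\label{transplant}
For $R\ge C$ and $1/R\le\delta\le c$ there is a Borel function $U(x,z)=O(R^M)$, vanishing when $\dist(z,Wx)>C\delta$, such that
\begin{equation}\label{trans}
F_\la(x)=\int U(x,z)F_\la^\Psi(z)\,\omega_\Psi(z)\,dz+O(R^Me^{-c\delta R}),\qquad\la\in\cB(rR/4).
\end{equation}
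The constants do not depend on $\delta$. If $\delta=R^{\eps-1}$, then
\begin{equation}\label{size}
\int|U(x,z)|\,\Theta(z)\,\omega_\Psi(z)\,dz\lesssim R^{C\eps},\qquad
\int|U(x,z)|\,\omega(x)\,dx\lesssim R^{C\eps-2\ell}\,\Theta(z).
\end{equation}
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(R^Me^{-c\delta R})$, and write $\cB=\cB(rR)$.

\textbf{Step 1: the kernel.} The function $\chi=1_{\cB(rR/2)}*g_{R/\delta}$ is $W_\Psi$-invariant. By \eqref{gauss}, $|\chi|\lesssim m$, where
\[
m(\la)=\exp\Bigl(\frac\delta R\Bigl(|\re\la|^2-\tfrac12\dist\bigl(i\im\la,\cB(rR/2)\bigr)^2\Bigr)\Bigr).
\]
On $\cB(rR/4)$, the difference $\chi-1$ is negligible. The Fourier transform of $\chi$ contains the factor $e^{-R|H|^2/4\delta}$, so each Schwartz seminorm of $\chi-\chi^\delta$ is negligible. By (H2) for $\Psi$, the product $\chi^\delta(\la)F_\la(x)$ is the $\Psi$-transform of a function of $z$ supported in a fixed ball. That function differs negligibly from
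\[
U_0(x,z)=\int_\cB\chi(\la)F_\la(x)F_\la^\Psi(-z)\,\sigma_\Psi\,d\la .
\]
We shall show that $U_0$ is negligible where $\dist(z,Wx)>C\delta$. Then \eqref{trans} holds with $U=0$ on that set and $U=U_0$ elsewhere.

By Lemma \ref{affine}(2), we may replace $\sigma_\Psi$ by $\nu_\Psi$ in $U_0$. So $U_0(x,z)$ is an average of terms $J[\chi](wx,-vz)$ with $w\in W$ and $v\in W_\Psi$, where
\[
J[a](x,z)=\int_\cB a(\la)\,G_\la(x)\,G^\Psi_\la(z)\,\nu_\Psi\,d\la .
\]

\textbf{Step 2: approximate invariance.} Let $\Lambda\subset W^a$ be generated by the simple affine reflections of $\Psi$ and the translations by $\mathbf Z\Phi\cap\Psi^\perp$. It contains the translations by a lattice of full rank.

For $a$ holomorphic on $\Omega(t)$ put $\|a\|_t=\sup_{\Omega(t)}|a|/m$. Suppose that $\|a\|_t\lesssim1$ and $2rR+1/\delta\le t\le3rR$. We write $\equiv$ for equality of functions of $(x,z)$ up to negligible terms and boundedly many terms
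\[
(h\otimes h')J[a'],\qquad\|a'\|_{t-1/\delta}\lesssim\delta,
\]
with $h,h'$ in a fixed finite subset of $W^a$.

On $\Omega(4rR)$, the function $\log m$ is $W_\Psi$-invariant and $C\delta$-Lipschitz. By Cauchy's estimates, the following functions are therefore admissible as $a'$:
\begin{itemize}
\item $a$ times a holomorphic function of size $O(1/R)$;
\item $a(\cdot-\eta)-a$, for fixed $\eta$;
\item $(a\circ s_b-a)/b$, for a fixed affine root $b$ of $\Psi$.
\end{itemize}
For the last one, use the gradient of $a$ where $|b|\le c/\delta$, and bound the two terms separately elsewhere. The same holds with $a\circ g$ in place of $a$, for fixed $g\in\Lambda$. We claim that for each fixed $g\in\Lambda$,
\begin{equation}\label{inv}
(g\otimes g)J[a]\equiv J[a\circ g^{-1}].
\end{equation}
It suffices to check this on generators.

Let $u\in W^a$ be such that $u^{-1}\cC\subset\cC_\Psi$. Applying Lemma \ref{affine}(1) along a reduced word for $u$ gives
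\[
u^{-1}G_{u\la}=\prod_{b'}\frac{b'(\la)+\kappa_{b'}s_{b'}}{b'(\la)+\kappa_{b'}}\;G_\la .
\]
The ordered product runs over the positive affine roots whose zero sets separate $\cC$ from $u^{-1}\cC$. None of them belongs to $\Psi$, so $|b'|\gtrsim R$ on $\Omega(4rR)$. Thus
\begin{equation}\label{far}
u^{-1}G_{u\la}=G_\la+\sum_h r_h(\la)\,hG_\la ,
\end{equation}
a finite sum over $h\in W^a$, with $r_h$ holomorphic and $O(1/R)$ on $\Omega(4rR)$.

If $g$ is the translation by $\eta\in\mathbf Z\Phi\cap\Psi^\perp$, then \eqref{far} applies to $u=g$. Also $gG_\la^\Psi=G^\Psi_{\la+\eta}$, and $\nu_\Psi$ is $g$-invariant. We obtain \eqref{inv} by moving the contour from $\cB+\eta$ back to $\cB$. The boundary term in Stokes' formula is negligible, because $m$ is negligible within bounded distance of $\partial\cB$.

Now let $g=s_b$, with $b$ a simple affine root of $\Psi$. Choose an alcove $u^{-1}\cC\subset\cC_\Psi$ having $\{b=0\}$ as a wall, and put $\tilde G_\la=u^{-1}G_{u\la}$. Since $b\circ u^{-1}$ is simple for $\Phi$, we have exactly $s_b\tilde G=S_b\tilde G$. Choose $\eta\in\overline{\cC_\Psi}$ with $b(\eta)=0$. The contour $\cB+\eta$ is $s_b$-invariant, so by Lemma \ref{affine}(2) the operator $S_b$ is symmetric for the bilinear form $\int_{\cB+\eta}h_1h_2\,\nu_\Psi\,d\la$. Moving between $\cB$ and $\cB+\eta$ crosses no pole and costs a negligible term. Using \eqref{far} and
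\[
S_b(aG^\Psi)=(a\circ s_b)\,s_bG^\Psi+\kappa_b\frac{a\circ s_b-a}{b}\,G^\Psi,
\]
we get
\begin{align*}
(s_b\otimes1)J[a]&\equiv\int_\cB a\,(S_b\tilde G)(x)\,G^\Psi(z)\,\nu_\Psi\,d\la\\
&\equiv\int_\cB\tilde G(x)\,S_b(aG^\Psi)(z)\,\nu_\Psi\,d\la\equiv(1\otimes s_b)J[a\circ s_b].
\end{align*}
This proves \eqref{inv}.

\textbf{Step 3: iteration.} Take for $g$ the translation by $\eta$, where $\eta$ runs through a basis of the lattice of translations in $\Lambda$. Then \eqref{inv} gives
\[
(e^{\langle\eta,x+z\rangle}-1)\,J[a](x,z)\equiv0 .
\]
For one of these $\eta$, the first factor has modulus at least $c|x+z|$. Suppose that $\dist(-z,Wx)>C\delta$, and let $Z(t)$ be the supremum of $|J[a](wx,w'z)|$ over $w,w'\in W$ and $\|a\|_t\le1$. If $C$ is large enough, then
\[
Z(t)\le\tfrac12Z(t-1/\delta)+O(R^Me^{-c\delta R}).
\]
Trivially $Z(t)\lesssim R^M$. After $\lfloor r\delta R\rfloor$ iterations we find that $Z(3rR)$ is negligible. This proves \eqref{trans}.

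\textbf{Step 4: size.} By Cauchy--Schwarz and Lemma \ref{local} for $\Phi$ and for $\Psi$,
\[
|U(x,z)|\lesssim R^{\eps-\ell}\,V(x)^{-1/2}\,V_\Psi(z)^{-1/2}.
\]
We have $V=R^{-2\ell}\Theta^2V_\Psi$. For $\delta=R^{\eps-1}$, the numbers $V(x)$ and $V(z)$ agree up to a factor $R^{C\eps}$ on the support of $U$. Hence $|U(x,z)|\lesssim R^{C\eps}/(\Theta(z)V_\Psi(z))$. Finally, $\omega\lesssim R^pV$, $\omega_\Psi\lesssim R^pV_\Psi$, and each integral in \eqref{size} extends over a set of volume $O(\delta^p)$. This gives \eqref{size}.
\end{proof}

To use \eqref{size} we must compare the values of $\Theta$ on the sides of a polygon. Let $\ell(z)$ be the sum of the $k_\alpha$ over those $\alpha\in\Phi^+\setminus\Psi$ with $\alpha(z)\ne0$, and let $k_*=\min_{\alpha\in\Phi} k_\alpha$.

\begin{lemma}\label{geom}
\begin{enumerate}
\item If $z\in W_\Psi P_\Psi(z_1,\dots,z_n)$, then $\Theta(z)\lesssim\prod_j\Theta(z_j)$.
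\item For each $y\in\fa^n$, at least one of the following holds.
\begin{enumerate}
\item $\ell(z)\le\sum_j\ell(y_j)-k_*$ for all $z\in W_\Psi P_\Psi(y)$.
\item Every $W$-invariant polynomial vanishing on $P_\Psi(y)$ vanishes on $P(y)$, and $\cN_\Psi(y)\subset\cN(y)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be a $W$-orbit in $\Phi_0$. By (H3), replacing $K$ by a group with the dual root system does not change $P_\Psi$. So we may assume that $O$ is, up to scale, the set of short roots of a simple factor (all its roots, if it is simply laced). The representation whose highest weight is the dominant element of $O$ has $O$ as its set of nonzero weights, each of multiplicity one. The weight spaces on which $\xi$ acts nontrivially form a $K_\Psi$-module with weights $O\setminus\Psi$.

Write $z=\sum Z_j$ with $Z_j\in\Ad(K_\Psi)z_j$, and let these elements act on that module. Rotfel'd's inequality $\det(1+|A+B|)\le\det(1+|A|)\det(1+|B|)$ (see \cite{SS}) gives
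\[
\prod_{\alpha\in O\setminus\Psi}(1+R|\alpha(z)|)\le\prod_j\prod_{\alpha\in O\setminus\Psi}(1+R|\alpha(z_j)|).
\]
Raising to the power $(k_\alpha+k_{2\alpha})/2$ and multiplying over the orbits proves (1).

Now take $z_j=y_j$. Since rank is subadditive, the number of $\alpha\in O\setminus\Psi$ with $\alpha(z)\ne0$ is at most the sum of the corresponding numbers for the $y_j$. If (a) fails, then for some $z$ equality holds for every $O$. Return to the original $K$, write $z=\sum Y_j$ with $Y_j\in\Ad(K_\Psi)y_j$, and let $\fm$ be the orthogonal complement of $\fk_\Psi$ in $\fk$. Then the rank of $\ad z$ on $\fm$ equals $\sum_j\dim[\fm,Y_j]$. Consequently $A\mapsto([A,Y_j])_j$ maps $\fm$ onto $\bigoplus_j[\fm,Y_j]$. It follows that the conjugation map
\[
K\times\prod_j\Ad(K_\Psi)y_j\longrightarrow\prod_j\Ad(K)y_j
\]
is a submersion at $(1,Y_1,\dots,Y_n)$.

A $W$-invariant polynomial $Q$ extends to a $K$-invariant one on $\fk$. If $Q$ vanishes on $P_\Psi(y)$, then $Q(Y_1'+\dots+Y_n')$ vanishes on an open subset of the connected analytic manifold $\prod_j\Ad(K)y_j$. So it vanishes identically, and $Q=0$ on $P(y)$.

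Let $A$ and $A_\Psi$ be the affine hulls of $P(y)$ and $P_\Psi(y)$. Since $P_\Psi(y)$ is convex and lies in $WP(y)$, we have $A_\Psi\subset wA$ for some $w$. Taking $Q(z)=\prod_{v\in W}\dist(vz,A_\Psi)^2$ above gives $\dim A\le\dim A_\Psi$. Hence $A_\Psi=wA$, and (b) holds.
\end{proof}

\section{Necessity of the eligibility condition}\label{nec}

\begin{prop}\label{support}
Let $n\ge1$ and $f\in C_c^\infty(\fa)^W$. If $d(x_0,x_1,\dots,x_n)>0$ for every $x_0$ in the support of $f$, then $I[\hat f](x_1,\dots,x_n)=0$.
\end{prop}

By (H2) and averaging over $W$, the proposition implies that
\begin{equation}\label{finite}
I[a](x_0,\dots,x_n)=0\quad\text{if $a\in PW_\delta$ and $d(x_0,\dots,x_n)>C\delta$.}
\end{equation}

\begin{proof}
We use induction on the rank, for all $n$ at once. Fourier inversion on $\fa''=\Phi^\perp$ reduces the statement to the one on $\fa'$, for the function $f(\cdot,-\sum_{j\ge1}x_j'')$. This settles rank zero and lets us assume that $\Phi$ spans.

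Let $\mathcal O\subset\fa^{n+1}$ be the open set where $d_\Psi(w_0x_0,\dots,w_nx_n)>0$ for all proper parabolic subsystems $\Psi$ and all $w_j\in W$. It contains $\{d>0\}$. Put $\psi_R=1_{\{|\la|\le R\}}*g_R$.

\textbf{Step 1.} We show that, locally uniformly in $x\in\mathcal O$,
\begin{equation}\label{expo}
I[\psi_{2R}-\psi_R](x)=O(e^{-cR}).
\end{equation}
We have $\psi_{2R}-\psi_R=\varphi_R*g_R$, where $\varphi_R=1_{\{|\la|\le2R\}}*g_R-1_{\{|\la|\le R\}}$. This function is bounded by $1$, and it is $O(e^{-c(R+|\la|)})$ outside $\{R\le|\la|\le3R\}$. Cover $\{1\le|\xi|\le3\}$ by finitely many balls with centres $\xi$ and radii $r_\xi/8$. It then suffices to bound $I[a]$ for $a=\varphi*g_R$, where $|\varphi|\le1$ and $\varphi$ is supported in one set $\cB(rR/8)$.

Let $\tilde a$ be the product of $a\sigma/\sigma_\Psi$ with a smooth cutoff at scale $R$, equal to $1$ on $\cB(rR/6)$ and supported in $\cB(rR/4)$. Fix a small $\delta>0$, on which the constants in the exponents may now depend. By \eqref{gauss} and \eqref{trans},
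\[
I[a](x)=\int I^\Psi[\tilde a](z_0,\dots,z_n)\prod_jU(x_j,z_j)\,\omega_\Psi(z_j)\,dz_j+O(e^{-cR}).
\]
If $\delta$ is small enough, then $d_\Psi(z_0,\dots,z_n)>C\delta$ on the domain of integration. So $I^\Psi[\tilde a^\delta]$ vanishes there, by \eqref{finite} for $\Psi$.

It remains to see that each Schwartz seminorm of $\tilde a-\tilde a^\delta$ is exponentially small. Let $|H|\ge\delta/2$. In the integral $\int\tilde a(\la)e^{\langle\la,H\rangle}d\la$, the part outside $\cB(rR/6)$ is $O(e^{-cR})$. Shift $\cB(rR/6)$ by $-c_0\delta RH/|H|$, with $c_0$ small. By \eqref{gauss}, the boundary term is $O(e^{-cR})$, and the shifted integral is $O(R^Me^{(c_0^2-c_0/2)\delta^2R})$. Thus the Fourier transform of $\tilde a$ is $O(e^{-cR})$ for $|H|\ge\delta/2$. It is also $O(R^{M_L}|H|^{-L})$ for each $L$, by integration by parts. Both bounds hold for its derivatives as well. Their geometric mean gives what we need, and \eqref{expo} follows.

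\textbf{Step 2.} By (H1), $I[\psi_R]$ is holomorphic and $O(e^{CR})$ in a fixed tube around $\fa^{n+1}$. Apply the two-constants theorem on half-discs in the complex lines $x+\mathbf Cv$, with $x,v$ real. It shows that \eqref{expo} persists, with a smaller $c$, in a complex neighbourhood of each point of $\mathcal O$. Hence $I[\psi_{2^j}]$ converges locally uniformly on $\mathcal O$ to a real analytic function $I_\infty$. This function is symmetric, and $W$-invariant in each variable. Since $\psi_R\to1$ boundedly,
\begin{equation}\label{weak}
I[\hat f](x_1,\dots,x_n)=\int f(x_0)\,I_\infty(x_0,\dots,x_n)\,\omega(x_0)\,dx_0
\end{equation}
whenever $(x_0,\dots,x_n)\in\mathcal O$ for all $x_0$ in the support of $f$.

\textbf{Step 3.} We show that $I_\infty(x)=0$ if $d(x)>0$. We may assume that $x\in(\overline{\fa^+})^{n+1}$. By (H3) there is a linear form which is positive at $x$ and nonpositive on the cone $\{d=0\}\cap(\overline{\fa^+})^{n+1}$. It is positive at one of the points $x^*=(0,\dots,0,x_j,0,\dots,0)$. So the segment from $x$ to $x^*$ lies in $\{d>0\}$.

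By symmetry, take $j=n$. Suppose that the support of $f$ and the points $x_1',\dots,x_{n-1}'$ are close to $0$. Then $\hat f\prod_{0<l<n}F_\la(x_l')$ has small exponential type. By (H2), $I[\hat f](x_1',\dots,x_n')=0$ for $x_n'$ near $x_n\ne0$. By \eqref{weak}, $I_\infty$ vanishes near $x^*$, and by analytic continuation it vanishes at $x$. Now \eqref{weak} gives the proposition.
\end{proof}

\begin{cor}\label{supp}
The support of $\mu_y$ lies in $WP(y)$. If $y$ is not eligible, then $\mu_y$ has no density on $\fa$.
\end{cor}

\begin{proof}
Apply Proposition \ref{support} to $f=g(-\,\cdot)$, with $g$ supported off $WP(y)$. For the second assertion, note that $\mu_y\ne0$ because $F_\rho=1$.
\end{proof}

\begin{remark}\label{analytic}
Suppose that $\Phi$ spans. The points $z$ with $(-z,y)\notin\mathcal O$ lie in finitely many affine hyperplanes. By \eqref{weak}, off these hyperplanes $\mu_y$ is $\omega$ times a real analytic function.
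\end{remark}

\section{Sufficiency of the eligibility condition}\label{suf}

We construct the density for all $y$ at once. For eligible $y$ it is a density on $\fa$.

\subsection{Estimates at one frequency scale}

A \emph{symbol of scale $R$} is a smooth function $a$ on $i\fa$, supported in $\{|\la|\le CR\}$, with $|\partial^\beta a|\le C_\beta R^{-|\beta|}$ for all $\beta$. For $x\in\fa^n$ write
\[
f[a](z;x)=I[a](-z,x).
\]
Let $B$ be any fixed ball centred at $0$. Fix $\theta\in(0,1/2]$ with $\theta\sum_{\alpha>0}k_\alpha\le k_*/2$. This condition passes to subsystems.

\begin{prop}\label{main}
Let $a$ be a symbol of scale $R$.
\begin{enumerate}
\item For every $\eps>0$, we have $\int_B|f[a](z;x)|\,\omega(z)\,dz\lesssim R^\eps$.
\item Fix $y\in\fa^n$ and a $W$-invariant polynomial $Q$ which does not vanish identically on $P(y)$. Suppose that $\dist(x_j,Wy_j)\le CR^{\theta-1}$ for all $j$. Then
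\[
\int_E|f[a](z;x)|\,\omega(z)\,dz\lesssim R^{-c}
\]
in each of the following two cases:
\begin{itemize}
\item[(A)] $E=B$, and $a$ vanishes on $i\cN(y)$;
\item[(B)] $E=\{z\in B:|Q(z)|\le CR^{-1/4}\}$.
\end{itemize}
The exponent $c>0$ depends only on $\Phi$, $k$, $y$ and $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the rank. The statement is trivial for $\fa=\{0\}$.

\textbf{Step 1: $\Phi$ spans and $a$ is supported in $\{R/2\le|\la|\le2R\}$.}
By a partition of unity, we may assume that $a$ is supported in one set $\cB(rR/4)$. Then $\tilde a=R^{-2\ell}a\sigma/\sigma_\Psi$ is a symbol of scale $R$. Take $\delta=R^{\eps-1}$ with $\eps<\theta$, and insert \eqref{trans} for each of the $n+1$ factors of $I[a]$. By \eqref{size}, up to an error $O(R^{-\infty})$,
\begin{equation}\label{descent}
\int_E|f[a](z;x)|\,\omega\,dz\lesssim R^{C\eps}\sup\int_{E'}\frac{\Theta(z_0)}{\prod_{j\ge1}\Theta(z_j)}\,\bigl|f^\Psi[\tilde a](z_0;z_1,\dots,z_n)\bigr|\,\omega_\Psi\,dz_0 .
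\end{equation}
The supremum is over $z_1,\dots,z_n$ with $\dist(z_j,Wx_j)\le C\delta$, and $E'$ is the $C\delta$-neighbourhood of $E$. For (1) we take $E=B$.

All Schwartz seminorms of $\tilde a-\tilde a^\delta$ are $O(R^{-\infty})$. By \eqref{finite} for $\Psi$, we may therefore restrict $z_0$ to the $C\delta$-neighbourhood of $W_\Psi P_\Psi(z_1,\dots,z_n)$. There the quotient in \eqref{descent} is $O(R^{C\eps})$, by Lemma \ref{geom}(1). So (1) follows from (1) for $\Psi$.

In (2), each $z_j$ lies within $CR^{\theta-1}$ of some $y_j'\in Wy_j$, and $z_0$ lies within $CR^{\theta-1}$ of some $z\in W_\Psi P_\Psi(y')$. There are finitely many possible $y'$, and $P(y')=P(y)$. Apply Lemma \ref{geom}(2) to $y'$.

In case (a), we have $\Theta(z_j)\gtrsim R^{\ell(y_j')}$ and, by the choice of $\theta$, $\Theta(z_0)\lesssim R^{\ell(z)+k_*/2}$. The quotient in \eqref{descent} is then $O(R^{-k_*/2})$, and we use (1) for $\Psi$.

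In case (b), the hypotheses of (2) hold for $\Psi$, $y'$ and $\tilde a$. Indeed, $\cN_\Psi(y')\subset\cN(y)$, the polynomial $Q$ does not vanish identically on $P_\Psi(y')$, and in case (B) we have $|Q|\lesssim R^{-1/4}$ on $E'$. We use (2) for $\Psi$.

In both cases the bound is $R^{C\eps-c}$, and we choose $\eps$ small.

\textbf{Step 2: $\Phi$ spans.}
Split $a=\sum_Sa_S$ by a radial dyadic partition of unity, with $1\le S\lesssim R$. Each $a_S$ is a symbol of scale $S$. Step 1 applies to it for $S>1$, and the term $S=1$ is bounded. Summing gives (1).

The hypotheses of (2) at scale $R$ imply those at scale $S$, so $a_S$ contributes $O(S^{-c})$. It also contributes $O(S^MR^{-c'})$ for some $c'>0$. In case (A) this holds because $a(0)=0$, so that $|a_S|\lesssim S/R$. In case (B) it holds because the sublevel set $E$ of the nonzero polynomial $Q$ has volume $O(R^{-c'})$. Summing the smaller of the two bounds over $S$ gives a negative power of $R$.

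\textbf{Step 3: the general case.}
Integrate first over $i\fa''$, where $\fa''=\Phi^\perp$. For any fixed $L$ this gives
\[
f[a](z;x)=R^{\dim\fa''}\bigl(1+R\,|z''-\textstyle\sum_jx_j''|\bigr)^{-L}\,f'[a'](z';x').
\]
Here $f'$ refers to $\fa'$, and $a'$ is a symbol of scale $R$ on $i\fa'$, uniformly in the parameters $z''$ and $x''$. So (1) follows from Step 2.

We have $P(y)=P(y')\times\{\sum y_j''\}$, where $y'$ now denotes the component of $y$ in $\fa'$. In case (A), $a'$ therefore vanishes on $i\cN(y')$. In case (B), the region $|z''-\sum x_j''|>R^{-1/2}$ contributes $O(R^{-1})$ for large $L$. On the remaining region, $z\in E$ implies $|Q(z',\sum y_j'')|\lesssim R^{-1/4}$. So (2) also follows from Step 2.
\end{proof}

\subsection{Proof of Theorem A}

Fix $y$ and write $\mu=\mu_y$, $P=P(y)$ and $\fn=\fn(y)$. Let $A$ be the affine hull of $P$, and $\partial P$ the boundary of $P$ in $A$. Take a radial dyadic partition of unity $1=\sum_Ra_R$, $R=1,2,4,\dots$, and put $f_R=f[a_R](\cdot\,;y)$. Then $\mu=\sum_Rf_R\,\omega\,dz$.

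Functions called $g$ below are $W$-invariant and supported in a fixed large ball. If $g$ is smooth and $q$ is an even invariant polynomial, then (H1) and (H2) give
\begin{equation}\label{parts}
\int f[a]\;q(T)g\;\omega\,dz=\int f[qa]\;g\;\omega\,dz .
\end{equation}

\textbf{Step 1: $\mu$ is a distribution on $A$.}
By \eqref{parts} with $q(\la)=\langle\la,\la\rangle$ and Proposition \ref{main}(1), we have $|\int f_Rg\,\omega|\lesssim R^{\eps}\min(\|g\|_\infty,R^{-2}\|g\|_{C^2})$. Mollifying $g$ at scale $1/R$, we deduce
\begin{equation}\label{lip}
\Bigl|\int f_R\,g\,\omega\,dz\Bigr|\lesssim R^\eps\min\bigl(\|g\|_\infty,\,R^{-1}\|g\|_{\rm Lip}\bigr).
\end{equation}
The series $\sum_R\int f_Rg\,\omega$ thus extends $\mu$ to Lipschitz functions. If $|g|\lesssim1$ and $\|g\|_{\rm Lip}\lesssim S$, with $S\ge1$, then for every $\eps>0$
\begin{equation}\label{order}
\langle\mu,g\rangle=\sum_{R\le S^2}\int f_R\,g\,\omega\,dz+O(S^{-1/2})=O(S^\eps).
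\end{equation}

A Lipschitz $g$ which vanishes on $P$ is a uniform limit of smooth invariant functions which vanish near $WP$ and have bounded Lipschitz norms. By \eqref{lip} and Corollary \ref{supp}, $\langle\mu,g\rangle=0$. On the other hand, any Lipschitz function $\varphi$ on $P$ has an invariant extension $g$ with comparable bounds, because the projection $\fa\to\overline{\fa^+}$ is Lipschitz. So $\langle\mu,\varphi\rangle:=\langle\mu,g\rangle$ is well defined, and $\mu$ becomes a distribution on $A$ supported in $P$.

If $P$ is a point, we are done. Otherwise we prove that, for large $S$,
\begin{equation}\label{goal}
|\langle\mu,\varphi\rangle|\lesssim S^{-c}
\end{equation}
for all functions $\varphi$ on $A$ with $|\varphi|\le1$ and Euclidean spectrum in $\{S/2\le|\tau|\le2S\}$.

Put $\delta=S^{-1/2}$. Choose a smooth function $\psi$ on $A$ with $|\partial^\beta\psi|\lesssim\delta^{-|\beta|}$, supported in $\{u\in P:\dist(u,\partial P)\ge\delta\}$, and equal to $1$ at the points of $P$ where this distance is at least $3\delta$.

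\textbf{Step 2: the boundary.}
The set $W\partial P$ lies in a finite $W$-invariant family of affine subspaces of dimension less than $\dim P$. Let $Q$ be the product of the squared distances to them. It does not vanish identically on $P$.

We can extend $(1-\psi)\varphi|_P$ to a function $g$ as in \eqref{order}, supported in $\{|Q|\le C\delta\}$. For $R\le S^2$ we have $\delta\le R^{-1/4}$, so case (B) of Proposition \ref{main} bounds the $R$-th term of \eqref{order} by $CR^{-c}$. That term is also $O(R^MS^{-c'})$, since the support of $g$ has volume $O(S^{-c'})$. Summing the smaller bound, we get $|\langle\mu,(1-\psi)\varphi\rangle|\lesssim S^{-c}$.

\textbf{Step 3: the interior.}
The invariant polynomial $q(\la)=\prod_{w\in W}\dist(w\la,\fn)^2$ is homogeneous of degree $N=2|W|$, and its zero set in $\fa$ is $\cN(y)$. We shall write $\psi\varphi$, up to a small error, as the restriction to $P$ of $(iS)^{-N}q(T)h$ with $h$ bounded.

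Choose $\eta\in\fn$ at distance more than $4$ from every subspace $w\fn\ne\fn$. Then $q(\tau+\eta)\ne0$ for $\tau\in\fn^\perp$ with $0<|\tau|\le4$. Let $\varphi_1$ be obtained from $\varphi$ by the Fourier multiplier $1/q(\tau/S+\eta)$. Then $|\partial^\beta\varphi_1|\lesssim S^{|\beta|}$.

Let $\Pi$ be the parabolic subsystem of the roots which vanish on $P$. The group $W_\Pi$ fixes $A$ pointwise. Each $\alpha\in\Phi^+\setminus\Pi$ satisfies $\alpha(u)\gtrsim\dist(u,\partial P)$ on $P$. For $u\in A$ and $v\in\fn$ set
\[
h_0(u+v)=\varphi_1(u)\,F^\Pi_{iS\eta}(v),\qquad h(u+v)=\psi(u)\,\zeta\Bigl(\frac v{c_0\delta}\Bigr)\,h_0(u+v).
\]
For small $c_0$, the function $h$ is $W_\Pi$-invariant and supported in the set where all roots of $\Phi^+\setminus\Pi$ are positive. The translates of that set by distinct cosets in $W/W_\Pi$ are disjoint. So $h$ extends to a smooth $W$-invariant function with $|\partial^\beta h|\lesssim S^{|\beta|}$. By (H1) for $\Pi$, we have $q(T^\Pi)h_0=(iS)^N\varphi$ on $A$. We claim that
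\begin{equation}\label{param}
g:=(iS)^{-N}q(T)h=\psi\varphi+O(S^{-1/2})\quad\text{on }P.
\end{equation}

If $u\in P$ and $\dist(u,\partial P)<\delta$, then $h$ vanishes near $Wu$, and $g(u)=\psi(u)=0$. Otherwise consider the ball of radius $c\delta$ about $u$. On it, $T_\xi-T_\xi^\Pi$ is a combination of the identity and of reflections, with coefficients whose derivatives of order $j$ are $O(\delta^{-1-j})$. Divided differences are averages of derivatives. So each $T_\xi$ costs a factor $S$ in the derivative bounds on $\fa$, and each $T^\Pi_\xi$ costs a factor $S$ on the ball. Now $q(T)-q(T^\Pi)$ is a sum of products
\[
T^\Pi\cdots T^\Pi\,(T-T^\Pi)\,T\cdots T,
\]
and applied to $h$ it gives $O(S^{N-1}/\delta)$. Commuting $q(T^\Pi)$ with the $W_\Pi$-invariant cutoff gives an error of the same size. This proves \eqref{param}.

Both $g$ and $\psi\varphi$ have Lipschitz norm $O(S)$. By \eqref{order}, applied to $S^{1/2}(g-\psi\varphi)$, the error in \eqref{param} contributes $O(S^{\eps-1/2})$ to $\langle\mu,\psi\varphi\rangle$.

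The symbol $R^{-N}qa_R$ vanishes on $i\cN(y)$. By \eqref{parts}, case (A) of Proposition \ref{main}, and \eqref{lip},
\[
\Bigl|\int f_R\,g\,\omega\,dz\Bigr|\lesssim\min\bigl((R/S)^NR^{-c},\ SR^{\eps-1}\bigr),
\]
where we may assume $c<1$. Use the first bound for $R\le S^{1+c/(2N)}$, and the second, with $\eps$ small, for larger $R$. The sum is bounded by a negative power of $S$. Together with Step 2 this proves \eqref{goal}.

\textbf{Step 4: the density.}
By duality, \eqref{goal} says that the Euclidean Littlewood--Paley piece of $\mu$ at frequency $S$ has norm $O(S^{-c})$ in $L^1(A)$. By Bernstein's inequality, its norm in $L^t(A)$ is $O(S^{-c+p(1-1/t)})$. These norms are summable for $t>1$ close to $1$. So $\mu$ is a function $D\in L^t(A)$ supported in $P$. Testing against $F_\la$ gives the formula of Theorem A.

Thus $\mu_y$ is the $W$-average of the nonzero measure $D\,d_Pz$. It is absolutely continuous on $\fa$ exactly when $\dim P=p$. The assertion about $D_p$ is Corollary \ref{classical}(1) below. \qed

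\section{Applications}\label{app}

By Theorem A and (H3), the existence of a density on $\fa$ depends only on $W$ and $y$. A criterion proved on one symmetric space therefore holds for all root systems with the same Weyl group, and for all $k>0$.

For $X\in\mathbf R^p$, let $u$ be the number of zero coordinates. Let $s$ be the largest number of coordinates having the same nonzero absolute value, with $s=0$ for $X=0$. Define $v$ and $t$ in the same way for $Y$.

\begin{cor}\label{classical}
Let $p\ge2$ and let $k>0$ be arbitrary.
\begin{enumerate}
\item For $\Phi=D_p$, the measure $\mu_{X,Y}$ is absolutely continuous if and only if either
\begin{gather*}
u,v\le1\quad\text{and}\quad s+t\le2p-2,\qquad\text{or}\\
\max(u,v)\ge2\quad\text{and}\quad\max(s,2u)+\max(t,2v)\le2p,
\end{gather*}
and, when $p=4$, the pair $\{X,Y\}$ is not of the form
\[
\{(a,a,a,a),(b,b,c,c)\}\quad\text{or}\quad\{(a,a,a,-a),(b,b,c,-c)\}
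\]
up to the action of $W$ on each element.
\item For $\Phi=B_p$, $C_p$ or $BC_p$, it is absolutely continuous if and only if $\max(s,2u)+\max(t,2v)\le2p$.
\end{enumerate}
\end{cor}

\begin{proof}
These are the criteria of \cite{GS} for $\mathbf{SO}_0(p,p)$ and for $\mathbf{SU}(p,p)$.
\end{proof}

In the same way, the classification of absolutely continuous $n$-tuples in \cite{GH} holds for all $k>0$. So do the following sufficient conditions.

\begin{cor}
Let $\Phi$ be irreducible of rank $p=\dim\fa$, let $k>0$, and let $y_1,\dots,y_n$ be nonzero. Then $\mu_y$ is absolutely continuous in each of these cases:
\begin{enumerate}
\item $n=2$ and $y_1$ is regular;
\item $n\ge p+1$;
\item $n=2$ and $\Phi$ is $G_2$ or $F_4$;
\item $n=3$ and $\Phi$ is $E_6$, $E_7$ or $E_8$.
\end{enumerate}
\end{cor}

\begin{proof}
For the split symmetric space with Weyl group $W$, case (1) is proved in \cite{GSK}, case (2) in \cite{GSF}, and cases (3) and (4) in \cite{HH}.
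\end{proof}

\section{Conclusion}

The eligibility conditions found on symmetric spaces govern the product formula at every positive multiplicity. When they fail, the measure is still absolutely continuous on a polytope of lower dimension, and it gives no mass to the boundary of that polytope. When they hold, the density is real analytic off finitely many hyperplanes, by Remark \ref{analytic}.

Our estimates concern $|D|$ for fixed $y$. They do not determine the sign of $D$, they give no bound on $\|D\|_1$ uniform in $y$, and they do not show that the support of $D$ is the whole polytope.

\end{document}
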